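\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bk}{\boldsymbol{\kappa}}

\title{Deep factorisation of the stable process\\ in space and time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kyprianou's deep factorisation describes the successive maxima of the modulus of a one-dimensional stable process by means of a $2\times2$ Wiener--Hopf factorisation. It is purely spatial. We extend it, for all indices $\alpha$ and positivity parameters $\rho$ with two-sided jumps, so that it also records the elapsed time and the remaining coordinates of a $d$-dimensional stable process with the given first coordinate. For $\rho=1/2$ this process is the isotropic one.

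The ladder exponents and the ladder potentials are expressed through two scalar functions of the radius. These are given by convergent series, and we characterise them as the unique solution of a closed nonlinear system with elementary coefficients. When the time variable is set to zero, the system reduces to the fifth Painlev\'e equation, and we identify the transcendent. When the transversal variable is also set to zero, the original factors are recovered.
\end{abstract}

\section{Introduction}

Let $Z=(Z_t)_{t\ge0}$ be a strictly $\alpha$-stable L\'evy process on the line, with positivity parameter $\rho=1-\hat\rho$. Throughout, we write
\[
a=\alpha\rho,\qquad b=\alpha\hat\rho .
\]
As in \cite{K}, we suppose that $a,b\in(0,1)$, and that $\rho=1/2$ if $\alpha=1$. In the usual normalisation, $Z$ has characteristic exponent $(-\iu\theta)^a(\iu\theta)^b$ and L\'evy density
\[
\pi_0(x)=\frac{\Gamma(1+\alpha)}{\pi}\big(\sin(\pi a)\one_{(x>0)}+\sin(\pi b)\one_{(x<0)}\big)|x|^{-1-\alpha}.
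\]
The two factors of the exponent are the Wiener--Hopf factors of $Z$. They describe its successive maxima and minima.

The successive maxima of $|Z|$ are described by a second factorisation. After the Lamperti--Kiu time change \cite{CPR}, the pair $(\log|Z|,\operatorname{sgn}Z)$ is a Markov additive process (MAP), known as the Lamperti-stable MAP. Kyprianou \cite{K} computed the ascending ladder exponents of this MAP and of its dual, and called the result the \emph{deep factorisation}. The corresponding potentials were found in \cite{KRS2}, and the radial factorisation of the isotropic process in $\RR^d$ was found in \cite{KRS3}. For the scarcity of explicit matrix factorisations, see \cite{DTW}.

Much of the strength of the classical factorisation comes from the further variables that it can carry. It records the time at which a maximum is reached \cite{Darling}. If $Z$ is one coordinate of a process in $\RR^d$, it also records the other coordinates \cite{KMP}. The factorisation of \cite{K} records neither. Each of these variables introduces a length scale, so the factors come to depend on the radius, and the inversion $z\mapsto-1/z$ used in \cite{K} is no longer available.

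In this article we obtain the deep factorisation with both variables present. Write $q$ for the Laplace variable of time and $\eta$ for the Fourier variable of the other coordinates. Theorem \ref{th:factors} gives both matrix factors, for all $(q,\eta)$, in terms of two functions $\gamma,\hat\gamma$. Theorem \ref{th:system} shows that these functions are the unique solution of a closed system of Riccati equations. Theorem \ref{th:PV} solves that system for $q=0$ by a fifth Painlev\'e transcendent. The setting of \cite{K} is $q=\eta=0$, where $\gamma$ and $\hat\gamma$ are powers.

Several ingredients have a history. Solving a two-sided problem by alternating one-sided passages is classical \cite{Rog,KK}. It is effective here because the scalar factors are complete Bernstein functions, as in Rogers \cite{Rogers}. The linear system in the width of the interval is of the kind introduced by Krein \cite{Krein}, and we derive it by differentiating a resolvent, as in \cite{TW}.

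The closest analytic work concerns $q=0$. For $\rho=1/2$, convolution equations on an interval with a Bessel kernel were reduced to Painlev\'e III by Myers \cite{Myers} and by Atas and Bogomolny \cite{AB}, following Latta \cite{Latta}. The relevant transcendents are those of \cite{MTW,Widom}. Spheroidal functions were used for related hitting problems in \cite{BMR}. Claeys, Its and Krasovsky \cite{CIK} showed that Painlev\'e V governs Toeplitz determinants whose symbol is the analogue on the circle of \eqref{Psi} below. For $q>0$ our system is a non-local Painlev\'e equation, in the sense in which \cite{ACQ} contains a non-local Painlev\'e II equation. To our knowledge, the space--time ladder factors, the system of Theorem \ref{th:system} and its uniqueness theorem are new, as is the description of a deep factorisation by Painlev\'e V.

Section \ref{s:results} introduces the ladder processes and states the results. Section \ref{s:scalar} treats the process and its scalar factorisation, and Section \ref{s:integral} solves a pair of integral equations. The ascending ladder process is computed in Section \ref{s:ladder}, and its dual in Section \ref{s:dual}. Section \ref{s:zero} returns to the setting of \cite{K}. Theorems \ref{th:system} and \ref{th:PV} are proved in Sections \ref{s:system} and \ref{s:PV}.

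\section{Ladder processes and the deep factorisation}\label{s:results}

A hat on a quantity that depends on $\rho$ means that $\rho$ and $\hat\rho$ are interchanged. In particular, this interchanges $a$ and $b$.

\subsection{The process and its scalar factors}

Fix $d\ge1$. For $\theta\in\RR$ and $\eta\in\RR^{d-1}$, put $m=2\hat\rho|\eta|$, $\hat m=2\rho|\eta|$ and
\begin{equation}\label{Psi}
\Psi(\theta,\eta)=(m-\iu\theta)^a(\hat m+\iu\theta)^b .
\end{equation}
When $\rho=1/2$, this is the isotropic exponent $(\theta^2+|\eta|^2)^{\alpha/2}$. A reader interested only in time may take $d=1$ and $\eta=0$.

\begin{lemma}\label{l:process}
The function $\Psi$ is the characteristic exponent of a strictly $\alpha$-stable process $X=(Z,Y)$ in $\RR\times\RR^{d-1}$. There is a continuous $g:\RR\to(0,1]$, with $g(0)=1$, such that for $q\ge0$
\[
W_t:=\EE\big[\e^{-qt+\iu\eta\cdot Y_t}\,\big|\,Z\big]=\e^{-qt}\prod_{s\le t}g(|\eta|\Delta Z_s).
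\]
\end{lemma}

We write $\EE_z$ for expectation when $X_0=(z,0)$. By the lemma, recording time and $Y$ amounts to killing $Z$ by the multiplicative functional $W$.

Suppose that $(q,\eta)\ne(0,0)$, and let $\chi(t)=(t-m)_+^a(t+\hat m)^b$ for $t>0$. Let $\nu$ be the measure on $[m,\infty)$ defined by
\begin{equation}\label{nu}
\nu([m,t])=\frac1\pi\arg\big(q+\e^{\iu\pi a}\chi(t)\big),\qquad t>m.
\end{equation}
Thus $\nu=a\delta_m$ if $q=0$, whereas for $\eta=0$
\[
\nu(\dd t)=\frac{\alpha\sin(\pi a)}{\pi}\,\frac{q\,t^{\alpha-1}\,\dd t}{q^2+2qt^\alpha\cos(\pi a)+t^{2\alpha}}.
\]
Define also
\[
\kappa(\lambda)=\exp\int\log(\lambda+t)\,\nu(\dd t),\qquad
\mu(\dd t)=\frac{\sin(\pi a)}{\pi}\,\frac{\hat\kappa(t)\chi(t)\one_{(t>m)}\,\dd t}{q^2+2q\chi(t)\cos(\pi a)+\chi(t)^2}.
\]
Let $L$ and $\hat L$ be the local times of $Z$ at its maximum and minimum, normalised so that the ladder height exponents are $\lambda^a$ and $\lambda^b$.

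\begin{lemma}\label{l:scalar}
We have $q+\Psi(\theta,\eta)=\kappa(-\iu\theta)\hat\kappa(\iu\theta)$, $\kappa(0)>0$ and
\begin{equation}\label{stieltjes}
\frac1{\kappa(\lambda)}=\int\frac{\mu(\dd t)}{\lambda+t},\qquad\lambda\in\mathbb C\setminus(-\infty,0).
\end{equation}
With respect to $L$ and $\hat L$, the ladder height exponents of $Z$ killed by $W$ are $\kappa$ and $\hat\kappa$.
\end{lemma}

\subsection{The radial ladder process}

Let $R_t=\sup_{s\le t}|Z_s|$ and $T_r=\inf\{t>0:|Z_t|>r\}$. As in \cite{K}, state $1$ stands for the positive half-line and state $2$ for the negative one. The local time at the radial maximum is $\Lambda=\Lambda^1+\Lambda^2$, where
\[
\dd\Lambda^1_t=\one_{(Z_t=R_t)}\,\dd L_t,\qquad \dd\Lambda^2_t=\one_{(Z_t=-R_t)}\,\dd\hat L_t.
\]
The \emph{radial ladder process} is $(\Lambda^{-1},X_{\Lambda^{-1}})$. Its \emph{potential densities} are defined by
\[
U_j(z,r)\,\dd r=\EE_z\int_0^\infty\e^{-qt+\iu\eta\cdot Y_t}\one_{(R_t\in\dd r)}\,\dd\Lambda^j_t,\qquad r>|z|.
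\]
Let $n_1^r$ be the It\^o measure of excursions of $Z$ below its maximum, issued from $r$. Let $n_2^r$ be that of excursions above the minimum, issued from $-r$. Terminal jumps are included. The ladder process has no drift, and its \emph{matrix exponent} at radius $r$ is
\[
\bk_{ij}(r,\lambda)=n_i^r\Big[\delta_{ij}-W_{T_r}\e^{-\lambda(|Z_{T_r}|-r)}\one_{(Z_{T_r}\text{ is in state }j)}\Big],\qquad\lambda\ge0.
\]
The same objects for the dual process $-X$ are $\hat U_j$ and $\hat\bk$.

The functional with differential $R^{-a}\dd\Lambda^1+R^{-b}\dd\Lambda^2$ is scale invariant, and it is a local time at the maximum for the Lamperti-stable MAP. Forgetting time and $Y$, and passing to $\log|Z|$, therefore leads back to the ladder MAP of \cite{K}; see Section \ref{s:zero}.

Since there is now a length scale, we state the factorisation for the resolvent, as is done in \cite{KRS3}. Put
\[
G_r(z,z')\,\dd z'=\EE_z\int_0^{T_r}\e^{-qt+\iu\eta\cdot Y_t}\one_{(Z_t\in\dd z')}\,\dd t .
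\]

\subsection{The space--time deep factorisation}

For $\ell>0$, let $\omega_\ell(\dd t)=\e^{-\ell t}\hat\kappa(t)\mu(\dd t)$ and
\begin{equation}\label{gamma}
\gamma(\ell)=\sum_{n\ge0}\int\frac{\omega_\ell(\dd t_0)\,\hat\omega_\ell(\dd t_1)\,\omega_\ell(\dd t_2)\cdots\omega_\ell(\dd t_{2n})}{(t_0+t_1)(t_1+t_2)\cdots(t_{2n-1}+t_{2n})}.
\end{equation}
We shall see that this series converges geometrically for every $\ell>0$. Let $F(\ell,\lambda)$ and $\hat F(\ell,\lambda)$ be the column vectors determined by
\begin{equation}\label{dirac}
\partial_\ell F=\begin{bmatrix}0&\gamma\\ \hat\gamma&\lambda\end{bmatrix}F,\quad F(\infty,\lambda)=e_1,\qquad
\partial_\ell\hat F=\begin{bmatrix}\lambda&\gamma\\ \hat\gamma&0\end{bmatrix}\hat F,\quad\hat F(\infty,\lambda)=e_2,
\end{equation}
where $e_1,e_2$ is the standard basis. (For vectors, the hat also interchanges the two components.) Finally, for $0<x<\ell$, put
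\begin{equation}\label{M}
M^\ell(x)=\int\e^{-t(\ell-x)}F(\ell,t)\,\mu(\dd t)+\int\e^{-tx}\hat F(\ell,t)\,\hat\mu(\dd t).
\end{equation}

\begin{theorem}\label{th:factors}
Let $(q,\eta)\ne(0,0)$.

\smallskip\noindent(i) The ascending ladder exponent is
\[
\bk(r,\lambda)=\begin{bmatrix}\kappa(\lambda)\hat F_2(2r,\lambda)&\hat\kappa(\lambda)F_2(2r,\lambda)\\[2pt] \kappa(\lambda)\hat F_1(2r,\lambda)&\hat\kappa(\lambda)F_1(2r,\lambda)\end{bmatrix},
\]
and the ladder potential densities are $U_j(z,r)=M_j^{2r}(r+z)$.

\smallskip\noindent(ii) The dual factors are $\hat\bk_{ij}=\bk_{3-i,3-j}$ and $\hat U_j(z,r)=U_{3-j}(-z,r)$, and
\begin{equation}\label{fact}
G_r(z,z')=\sum_{j=1}^2\int_{|z|\vee|z'|}^rU_j(z,s)\,\hat U_j(z',s)\,\dd s .
\end{equation}
\end{theorem}

The whole factorisation is thus encoded by $\gamma$ and $\hat\gamma$. Our next result gives closed equations for them. Their coefficients involve only the elementary measures \eqref{nu}.

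\begin{theorem}\label{th:system}
Let $(q,\eta)\neq(0,0)$. Consider the system, in which a prime denotes $\partial_\ell$,
\begin{equation}\label{riccati}
\begin{aligned}
u'&=su-\hat\gamma+\gamma u^2,&\qquad v'&=-sv+\gamma-\hat\gamma v^2,\\
\hat u'&=s\hat u-\gamma+\hat\gamma\hat u^2,&\hat v'&=-s\hat v+\hat\gamma-\gamma\hat v^2,
\end{aligned}
\end{equation}
\begin{equation}\label{trace}
\begin{aligned}
\ell\gamma&=\int\frac{v}{1+uv}\,\nu(\dd s)+\int\frac{\hat u}{1+\hat u\hat v}\,\hat\nu(\dd s),\\
\ell\hat\gamma&=\int\frac{u}{1+uv}\,\nu(\dd s)+\int\frac{\hat v}{1+\hat u\hat v}\,\hat\nu(\dd s).
\end{aligned}
\end{equation}
The unknowns are positive continuous functions $\gamma,\hat\gamma$ of $\ell>0$ and $u,v,\hat u,\hat v$ of $\ell,s>0$, with $u,\hat u$ bounded as $\ell\to\infty$ for each $s$. There is exactly one solution such that
\begin{equation}\label{bc}
\gamma(\ell)\sim\frac{\Gamma(1+b)}{\Gamma(a)}\,\ell^{a-b-1}\quad(\ell\to0),\qquad
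\gamma(\ell)\sim\omega_\ell((0,\infty))\quad(\ell\to\infty),
\end{equation}
and such that the hatted versions of \eqref{bc} hold. In this solution, $\gamma$ and $\hat\gamma$ are given by \eqref{gamma}.
\end{theorem}

When $q=0$, the measures $\nu,\hat\nu$ are single atoms and the system can be integrated.

\begin{theorem}\label{th:PV}
The fifth Painlev\'e equation
\begin{equation}\label{PV}
y''=\Big(\frac1{2y}+\frac1{y-1}\Big)y'^2-\frac{y'}t+\frac{(a-b)^2}{2}\,\frac{y(y-1)^2}{t^2}+(1-\alpha)\frac yt-\frac{y(y+1)}{2(y-1)}
\end{equation}
has exactly one real solution with
\begin{equation}\label{PVas}
y(t)\sim\frac{t^{\alpha-2}\e^{-t}}{\Gamma(a)\Gamma(b)},\qquad t\to\infty .
\end{equation}
It is smooth on $(0,\infty)$ and takes values in $(0,1)$. If $q=0$ and $\eta\ne0$, then, with $t=2|\eta|\ell$,
\[
\gamma(\ell)=\frac{\sigma+y(b-\sigma)}{\ell\sqrt{y\varpi}},\qquad
\hat\gamma(\ell)=\frac{\sigma+y(a-\sigma)}{\ell\sqrt{y/\varpi}},
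\]
where
\begin{gather*}
\sigma=\frac{t(y-y')-\alpha y(1-y)}{2(1-y)^2},\\
\varpi=\frac{\Gamma(a)}{\Gamma(b)}\Big(\frac{2|\eta|}{\ell}\Big)^{a-b}\exp\Big((m-\hat m)\ell+(a-b)\int_t^\infty y(s)\frac{\dd s}s\Big).
\end{gather*}
\end{theorem}

As with any Wiener--Hopf factorisation, fluctuation identities follow. Here is the joint law of the time and the place at which $X$ leaves a slab.

\begin{cor}\label{c:exit}
Let $\tau$ be the exit time of $Z$ from $[0,\ell]$. For $0<x<\ell$, $\lambda\ge0$ and $(q,\eta)\ne(0,0)$,
\[
\EE_x\big[\e^{-q\tau+\iu\eta\cdot Y_\tau+\lambda Z_\tau};Z_\tau<0\big]=-\hat\kappa(\lambda)\int_x^\ell M_1^s(x)F_2(s,\lambda)\,\dd s.
\]
Exit through the upper side is obtained by interchanging $\rho$ and $\hat\rho$ and replacing $x$ by $\ell-x$.
\end{cor}

\begin{remark}
Two limitations should be noted. For $q>0$ we do not reduce \eqref{riccati}--\eqref{trace} to finitely many differential equations, and we claim no closed form beyond the series \eqref{gamma}. For $d\ge2$ the results concern the processes \eqref{Psi}, one for each $(\alpha,\rho)$, and not every stable process in $\RR^d$.
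\end{remark}

\section{The process and its scalar factorisation}\label{s:scalar}

We use standard fluctuation theory from \cite[Chapter VI]{Bertoin}. Both half-lines are regular for $Z$, it does not creep, and it spends no time at its maximum or minimum. For complete Bernstein functions we refer to \cite[Chapters 6 and 7]{SSV}.

\begin{proof}[Proof of Lemma \ref{l:process}]
The function $f(z)=(m-z)^a(\hat m+z)^b-(-z)^az^b$ is analytic off the real axis. Since $am=b\hat m$, it is $O(|z|^{\alpha-2})$ at infinity. Cauchy's formula gives
\[
f(z)=\frac{\sin(\pi a)}\pi\int_0^\infty\frac{t^\alpha-\chi(t)}{t-z}\,\dd t+\frac{\sin(\pi b)}\pi\int_0^\infty\frac{t^\alpha-\hat\chi(t)}{t+z}\,\dd t,
\]
and both integrals converge absolutely for $z\in\iu\RR$, including $z=0$. Hence
\begin{equation}\label{LK}
\Psi(\theta,\eta)=\Psi(\theta,0)+\int_\RR\e^{\iu\theta x}\big(1-g(|\eta|x)\big)\pi_0(x)\,\dd x,
\end{equation}
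with an integrable integrand. Here, for $x>0$, $g(|\eta|x)$ is the ratio of $\int_0^\infty\e^{-tx}\chi(t)\,\dd t$ to $\Gamma(1+\alpha)x^{-1-\alpha}$, and the hatted formula holds for $x<0$. Substituting $t=m+w/x$, we find
\[
g(k/2)=\e^{-\hat\rho k}\,\frac{c(k)}{c(0)},\qquad c(k)=\int_0^\infty\e^{-w}w^a(w+k)^b\,\dd w,\qquad k\ge0.
\]
The function $c$ is a mixture of complete Bernstein functions, so it is one itself. By \cite[Theorem 6.10]{SSV},
\[
\log\frac{c(k)}{c(0)}=\int_0^\infty\frac{k\,\vartheta(t)}{t(k+t)}\,\dd t\qquad\text{for some }0\le\vartheta\le1 .
\]
Moreover, $\int\vartheta(t)t^{-2}\dd t=c'(0)/c(0)=b/\alpha=\hat\rho$. Therefore
\[
-\log g(k/2)=\int_0^\infty\frac{k^2}{k+t}\,\frac{\vartheta(t)}{t^2}\,\dd t .
\]
The derivative of $w/(\sqrt w+t)$ is $\frac12(\sqrt w+t)^{-1}+\frac t2(\sqrt w+t)^{-2}$, which is completely monotone. So $-\log g(k/2)$ is a Bernstein function of $k^2$. Consequently $g(x)=\EE[\e^{-x^2S}]$ for a random variable $S\ge0$ whose law depends only on the sign of $x$.

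Mark each jump of $Z$ with an independent variable $S_s$ of the appropriate law. The sum $\sum_{s\le t}2S_s(\Delta Z_s)^2$ is finite, because $(1-g)\pi_0$ is integrable. Let $Y_t$ be an independent standard Brownian motion in $\RR^{d-1}$ evaluated at this sum. The formula for $W$ is immediate, and \eqref{LK} shows that $(Z,Y)$ has exponent $\Psi$. Finally, $\Psi$ is homogeneous of degree $\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:scalar}]
Since $\chi$ increases to infinity, $\nu$ is a positive measure on $(0,\infty)$ of mass $a$, and $\int|\log t|\,\nu(\dd t)<\infty$. So $\kappa(0)>0$ and $\kappa(\lambda)\sim\lambda^a$ at infinity. As $a<1$, $\kappa$ preserves the upper half-plane. It is thus a complete Bernstein function, and $1/\kappa$ is a Stieltjes function.

For $\operatorname{Im}z>0$, the argument of $(m-z)^a(\hat m+z)^b$ lies in $(-\pi a,\pi b)$. Hence
\[
\log\big(q+(m-z)^a(\hat m+z)^b\big)-\log\kappa(-z)-\log\hat\kappa(z)
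\]
is analytic there, with bounded imaginary part. By \eqref{nu}, the boundary values of that imaginary part vanish almost everywhere. The function is therefore constant, and letting $z\to\iu\infty$ shows that it is zero. This is the factorisation, and Stieltjes inversion now gives \eqref{stieltjes}.

Killing by $W$ produces a killed L\'evy process with exponent $q+\Psi(\cdot,\eta)$, for which $L$ is still a local time at the maximum. The Wiener--Hopf factors of a killed process are unique up to constants, so
\[
-\log\EE_0\big[W_{L_1^{-1}}\exp(-\lambda Z_{L_1^{-1}})\big]=C(q,\eta)\kappa(\lambda).
\]
Both the left-hand side and $\kappa(\lambda)$ are multiplied by $c^a$ under $(q,\eta,\lambda)\mapsto(c^\alpha q,c\eta,c\lambda)$. Thus $C(c^\alpha q,c\eta)=C(q,\eta)$. Letting $c\downarrow0$, with $\lambda=1$ fixed, gives $C=1$. The same argument applies to $\hat L$.
\end{proof}

\section{A pair of integral equations}\label{s:integral}

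In this section and the next two, $(q,\eta)\ne(0,0)$, and we often omit $\ell$ from the notation. Define
\[
Kf(\lambda)=\int\frac{f(t)}{\lambda+t}\,\omega(\dd t),\qquad\hat Kf(\lambda)=\int\frac{f(t)}{\lambda+t}\,\hat\omega(\dd t).
\]
Call a measurable function on $[0,\infty)$ \emph{tame} if it is bounded by a polynomial. Since $\int t^{-1}\mu(\dd t)=1/\kappa(0)<\infty$, both operators map tame functions to functions that are $O(1/(1+\lambda))$.

\begin{lemma}\label{l:F}
For constants $c_1,c_2$, the equations $f+\hat K\hat f=c_1$ and $\hat f+Kf=c_2$ have exactly one tame solution. The series \eqref{gamma} converges, and \eqref{dirac} has a unique solution for each $\lambda\ge0$. This solution is the tame solution of
\begin{equation}\label{IE}
F+\hat K\hat F=e_1,\qquad\hat F+KF=e_2 .
\end{equation}
Moreover, $F_1,\hat F_2\ge1$, $F_2,\hat F_1<0$ and $\gamma=\int F_1\,\dd\omega$. The limits in \eqref{dirac} are uniform in $\lambda\ge0$.
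\end{lemma}

\begin{proof}
By \eqref{stieltjes}, $\kappa(\lambda)\mu(\dd t)/(\lambda+t)$ is a probability measure, and it is stochastically increasing in $\lambda$. Hence
\[
\sup_{\lambda\geq0}\kappa|Kf|\le\epsilon\sup_{\lambda\geq0}\hat\kappa|f|,\qquad\epsilon:=\kappa(0)\int\e^{-\ell t}\,\frac{\mu(\dd t)}t<1 .
\]
The hatted inequality holds as well, so $\hat KK$ and $K\hat K$ are strict contractions in these norms. A tame solution of the homogeneous equations is $O(1/(1+\lambda))$, so it has finite norm and must vanish.

Existence follows from the Neumann series $F_1=\sum_n(\hat KK)^n1$ and $\hat F_1=-KF_1$, and from their hatted versions. These series also give the signs, the formula $\gamma=\int F_1\,\dd\omega$ with geometric convergence in \eqref{gamma}, and the uniform limits as $\ell\to\infty$. The operators are smooth in $\ell$ for the norms above, so $F$ and $\hat F$ are too.

Now differentiate the first components of \eqref{IE}. Using $K(tf)=\int f\,\dd\omega-\lambda Kf$, we obtain
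\[
F_1'+\hat K(\hat F_1'-t\hat F_1)=0,\qquad(\hat F_1'-\lambda\hat F_1)+KF_1'=\gamma-\lambda(KF_1+\hat F_1)=\gamma .
\]
By uniqueness, $(F_1',\hat F_1'-\lambda\hat F_1)=\gamma(F_2,\hat F_2)$. Together with its hatted version, this is \eqref{dirac}.

Conversely, a solution of the first problem in \eqref{dirac} satisfies
\[
F_1(\ell)=1-\int_\ell^\infty\gamma F_2\,\dd s,\qquad F_2(\ell)=-\int_\ell^\infty\e^{-\lambda(s-\ell)}\hat\gamma F_1\,\dd s.
\]
Since $\int t^{-1}\omega_\ell(\dd t)<\infty$, the function $\gamma$ is integrable at infinity, and so is $\hat\gamma$. These Volterra equations therefore have at most one solution that is bounded at infinity. The same holds for $\hat F$.
\end{proof}

Equations \eqref{IE} extend $F$ and $\hat F$ analytically to $\mathbb C\setminus(-\infty,0]$, where \eqref{dirac} still holds. The extensions are bounded in the right half-plane. Put
\[
P(z)=\hat\kappa(z)\int_0^\ell\e^{-zx}M^\ell(x)\,\dd x,\qquad\hat P(z)=\kappa(z)\int_0^\ell\e^{-z(\ell-x)}M^\ell(x)\,\dd x .
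\]

\begin{lemma}\label{l:P}
For non-real $z$,
\begin{equation}\label{PF}
P(z)=\hat F(-z)+\frac{\e^{-\ell z}\hat\kappa(z)}{\kappa(-z)}F(z),\qquad
\hat P(z)=F(-z)+\frac{\e^{-\ell z}\kappa(z)}{\hat\kappa(-z)}\hat F(z).
\end{equation}
For $z\ge0$ we have $P_1'=-zP_1+\gamma P_2$, $P_2'=\hat\gamma P_1$ and $F_1P_2-F_2P_1=1$, together with the hatted versions of these identities.
\end{lemma}

\begin{proof}
Integrating \eqref{M} gives
\begin{multline*}
\frac{P(z)}{\hat\kappa(z)}=\Big[\int\frac{\hat F(t)\hat\mu(\dd t)}{t+z}-\int\frac{\e^{-\ell t}F(t)\mu(\dd t)}{t-z}\Big]\\
+\e^{-\ell z}\Big[\int\frac{F(t)\mu(\dd t)}{t-z}-\int\frac{\e^{-\ell t}\hat F(t)\hat\mu(\dd t)}{t+z}\Big].
\end{multline*}
Insert $\hat F=e_2-KF$ in the first integral, and use
\[
\int\frac{\hat\mu(\dd t)}{(t+z)(t+s)}=\frac1{s-z}\Big(\frac1{\hat\kappa(z)}-\frac1{\hat\kappa(s)}\Big).
\]
The first bracket becomes $\hat F(-z)/\hat\kappa(z)$. In the same way, the second is $F(z)/\kappa(-z)$. This proves the first identity in \eqref{PF}, and the second is its hatted version.

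By \eqref{dirac}, both $\hat F(-z)$ and $\e^{-\ell z}F(z)$ solve the equations claimed for $P$. Again by \eqref{dirac}, $\det[F(z),P(z)]=\det[F(z),\hat F(-z)]$ does not depend on $\ell$. Its limit as $\ell\to\infty$ is $1$. Finally, let $z$ approach $[0,\infty)$ from the right half-plane.
\end{proof}

\section{The ascending ladder process}\label{s:ladder}

Write $\tau^+_x$ and $\tau^-_x$ for the first passage times of $Z$ above and below $x$, and $\tau=\tau_\ell^+\wedge\tau_0^-$. By Lemma \ref{l:scalar}, the killed ascending ladder height process has potential density $p(x)=\int\e^{-tx}\mu(\dd t)$. The Laplace transform of its overshoot, transformed again in the level with variable $w$, is $(\kappa(w)-\kappa(\lambda))/((w-\lambda)\kappa(w))$. Inverting by means of \eqref{stieltjes} gives
\begin{equation}\label{over}
\EE_x\big[W_{\tau_\ell^+}\e^{-\lambda(Z_{\tau_\ell^+}-\ell)}\big]=\kappa(\lambda)\int\e^{-t(\ell-x)}\frac{\mu(\dd t)}{\lambda+t},\qquad x<\ell .
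\end{equation}
The hatted formula holds for passage downwards.

Let $Q_\uparrow$ be the measure on finite paths issued from $0$ which is given by
\[
Q_\uparrow(\Phi)=\EE_0\int_0^\infty W_t\,\Phi(Z_s:s\le t)\,\dd L_t .
\]
The \emph{height} of such a path is its endpoint, and its \emph{depth} is minus its infimum.

\begin{lemma}\label{l:M}
For $0<x<\ell$,
\begin{equation}\label{Mprob}
M_1^\ell(x)=p(\ell-x)-\EE_x\big[W_\tau\,p(\ell-Z_\tau);Z_\tau<0\big]>0 .
\end{equation}
Moreover, for $x>0$,
\begin{equation}\label{Q}
Q_\uparrow(\text{\rm height}\in\dd h,\ \text{\rm depth}<x)=M_1^{x+h}(x)\,\dd h .
\end{equation}
\end{lemma}

\begin{proof}
Write $M_1^\ell=f_+-f_-$, where
\[
f_+(x)=\int\e^{-t(\ell-x)}F_1(t)\mu(\dd t)\quad(x<\ell),\qquad f_-(x)=-\int\e^{-tx}\hat F_1(t)\hat\mu(\dd t)\quad(x>0).
\]
By \eqref{over} and \eqref{IE}, on these domains,
\[
f_-(x)=\EE_x\big[W_{\tau_0^-}f_+(Z_{\tau_0^-})\big],\qquad f_+(x)=p(\ell-x)+\EE_x\big[W_{\tau_\ell^+}f_-(Z_{\tau_\ell^+})\big].
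\]
For $0<x<\ell$, the strong Markov property at $\tau$ turns these into
\begin{align*}
f_-(x)&=\EE_x[W_\tau f_+(Z_\tau);Z_\tau<0]+\EE_x[W_\tau f_-(Z_\tau);Z_\tau>\ell],\\
f_+(x)&=p(\ell-x)+\EE_x[W_\tau(f_+(Z_\tau)-p(\ell-Z_\tau));Z_\tau<0]+\EE_x[W_\tau f_-(Z_\tau);Z_\tau>\ell].
\end{align*}
Subtracting gives the identity in \eqref{Mprob}. Positivity holds because $p$ is strictly decreasing.

Now start $Z$ from $x$. The weighted local time spent by the maximum at level $\ell$ has density $p(\ell-x)$. After $\tau_0^-$, local time accumulates only at levels above the previous maximum. By the strong Markov property, the part accumulated after $\tau_0^-$ therefore has density equal to the expectation in \eqref{Mprob}. This proves \eqref{Q}.
\end{proof}

The right-hand side of \eqref{Q} is jointly continuous, so it specifies the conditional law of the depth given the height. We may therefore allow $x$ to depend on $h$.

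\begin{proof}[Proof of Theorem \ref{th:factors} (i) and Corollary \ref{c:exit}]
Start from $z$. A maximum at level $r>|z|$ is a radial maximum when the path has stayed above $-r$. Taking $h=r-z$ and $x=r+z$ in \eqref{Q} gives $U_1(z,r)=M_1^{2r}(r+z)$. Reflection gives $U_2$.

For the exponent, translate $[-r,r]$ to $[0,\ell]$, where $\ell=2r$. Write $n=n_1^\ell$ and
\[
k(\lambda)=n\big[1-W_\tau\e^{-\lambda(Z_\tau-\ell)}\one_{(Z_\tau>\ell)}\big],\qquad
\beta(\lambda)=n\big[W_\tau\e^{\lambda Z_\tau};Z_\tau<0\big].
\]
These are $\bk_{11}(r,\lambda)$ and $-\bk_{12}(r,\lambda)$. Only finitely much $n$-mass is carried by excursions that pass below $0$, so $k/\kappa$ and $\beta/\hat\kappa$ are bounded. We show that they solve the equations of Lemma \ref{l:F}.

First, $\kappa(\lambda)$ is given by the same expression as $k(\lambda)$, but with $\tau$ replaced by the end of the excursion. The two expressions differ only on excursions that pass below $0$. The Markov property under $n$ and \eqref{over} give
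\begin{equation}\label{k1}
k(\lambda)-\kappa(\lambda)=\kappa(\lambda)\int\e^{-\ell t}\beta(t)\frac{\mu(\dd t)}{\lambda+t},\qquad\text{that is,}\qquad\frac k\kappa=1+K\Big(\frac\beta{\hat\kappa}\Big).
\end{equation}

Second, fix $\lambda$ and let $\phi(x)=\e^{\lambda x}$ for $x\le0$, and
\[
\phi(x)=\EE_x\big[W_{\tau_0^-}\e^{\lambda Z_{\tau_0^-}}\big]=\hat\kappa(\lambda)\int\e^{-tx}\frac{\hat\mu(\dd t)}{\lambda+t},\qquad x>0.
\]
Then $W_t\phi(Z_t)$, stopped at $\tau_0^-$, is a bounded martingale. Let $N(\ell)=n[W_\tau\phi(Z_\tau)-\phi(\ell)]$. The ladder process has no drift and $\phi$ is smooth on $(0,\infty)$. So $W_\tau\phi(Z_\tau)-\phi(x)$ is the sum of the increments of $W\phi(Z)$ over the excursions from the maximum up to time $\tau$. The compensation formula and \eqref{Q} yield
\[
0=\int_x^\ell M_1^s(x)N(s)\,\dd s,\qquad0<x<\ell .
\]
A given depth is almost everywhere passed by a jump from strictly above, so $N$ is continuous by dominated convergence. As $M_1>0$, it follows that $N\equiv0$. Written out, this says that
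\begin{equation}\label{k2}
\beta(\lambda)=\hat\kappa(\lambda)\int\e^{-\ell t}k(t)\frac{\hat\mu(\dd t)}{\lambda+t},\qquad\text{that is,}\qquad\frac\beta{\hat\kappa}=\hat K\Big(\frac k\kappa\Big).
\end{equation}
By \eqref{k1}, \eqref{k2} and Lemma \ref{l:F}, we have $k=\kappa\hat F_2$ and $\beta=-\hat\kappa F_2$. This is the first row of $\bk$, and reflection gives the second.

Corollary \ref{c:exit} is the compensation formula applied to the first excursion that passes below $0$, together with \eqref{Q} and the formula for $\beta$.
\end{proof}

\section{The ascending ladder process of the dual}\label{s:dual}

\begin{proof}[Proof of Theorem \ref{th:factors} (ii)]
Passing from $X$ to $-X$ interchanges the two states, which gives $\hat\bk$ and $\hat U$. For \eqref{fact} we split paths at their maximum, as in \cite{GP}. Define measures on finite paths issued from $0$ by
\[
Q(\Phi)=\EE_0\int_0^\infty W_t\Phi(Z_s:s\le t)\,\dd t,\qquad Q_\downarrow(\Phi)=n_1^0\int_0^\zeta W_t\Phi(Z_s:s\le t)\,\dd t,
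\]
where $\zeta$ is the length of the excursion. By the compensation formula, the pieces before and after the maximum have joint law $Q_\uparrow\otimes Q_\downarrow$ under $Q$. The masses of $Q$ and $Q_\uparrow$ are $1/(\kappa(0)\hat\kappa(0))$ and $1/\kappa(0)$, so that of $Q_\downarrow$ is $1/\hat\kappa(0)$.

By the duality lemma, time reversal carries $Q$ to $\hat Q$, and it interchanges the two pieces. Hence it carries $Q_\downarrow$ to a multiple of $\hat Q_\uparrow$. Their masses agree, so the multiple is $1$. By \eqref{Q} for the dual,
\begin{equation}\label{occ}
n_1^s\int_0^{T_s}W_t\one_{(Z_t\in\dd z')}\,\dd t=\hat U_1(z',s)\,\dd z',\qquad|z'|<s.
\end{equation}
A path has its radial maximum in state $1$ at level $s$ when its maximum is $s$ and both pieces stay above $-s$. Such paths contribute $U_1(z,s)\hat U_1(z',s)\,\dd s$ to $G_r(z,z')$. State $2$ is treated by reflection, and \eqref{fact} follows.
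\end{proof}

\section{The case $q=\eta=0$}\label{s:zero}

Let $\eta=0$ and $q\downarrow0$. By monotone convergence, \eqref{fact}, \eqref{Q} and \eqref{occ} remain true at $q=0$. There $M_1$ is given by \eqref{Mprob}, with $W=1$ and $p(x)=x^{a-1}/\Gamma(a)$. Rogozin's formula \cite{Rog} states that
\[
\mathbb P_x(-Z_\tau\in\dd w)=\frac{\sin(\pi b)}\pi\,\frac{x^b(\ell-x)^a}{w^b(w+\ell)^a(w+x)}\,\dd w,\qquad w>0 .
\]
Substituting this into \eqref{Mprob} and using partial fractions, we find
\begin{equation}\label{M0}
M_1^\ell(x)=\frac{(\ell-x)^{a-1}x^b}{\Gamma(a)\,\ell^b},\qquad M_2^\ell(x)=\frac{(\ell-x)^ax^{b-1}}{\Gamma(b)\,\ell^a}.
\end{equation}
For $\alpha\le1$ these are the potentials of \cite{KRS2}, up to the normalisation of local time.

Next, integrate \eqref{occ} against $\pi_0$. Euler's beta integral gives, for $|z|>r$,
\[
n_1^r(Z_{T_r}\in\dd z)=\frac{\Gamma(1+a)(2r)^b}{\pi}\,\frac{\sin(\pi a)\one_{(z>r)}+\sin(\pi b)\one_{(z<-r)}}{|z-r|^{1+a}\,|z+r|^{b}}\,\dd z .
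\]
In the variable $x=\log(|z|/r)$, the jumps from state $1$ to states $1$ and $2$ thus have densities proportional to
\[
\frac{\sin(\pi a)\,\e^{-\alpha x}}{(1-\e^{-x})^{a+1}(1+\e^{-x})^{b}}\qquad\text{and}\qquad\frac{\sin(\pi b)\,\e^{-\alpha x}}{(1-\e^{-x})^{b}(1+\e^{-x})^{a+1}} .
\]
These are the L\'evy densities of the Bernstein functions $\kappa_{\alpha\rho+1,\alpha\hat\rho}$ and $\kappa_{\alpha\hat\rho,\alpha\rho+1}$ from which the factor for $\alpha\le1$ is built in \cite{K}. (The off-diagonal entries displayed there are Laplace transforms of the tails of the transition measures. The matrix exponent calls for the transforms of the measures themselves.)

\begin{remark}
For $\alpha\in(1,2)$, the Lamperti-stable MAP describes $Z$ only until the time $T_{\{0\}}$ at which it hits $0$. This version is also covered, for all $(q,\eta)$. Here $G_r$ is continuous, and $\EE_z[W_{T_{\{0\}}};T_{\{0\}}<T_r]=G_r(z,0)/G_r(0,0)$. By the strong Markov property, the ladder potentials of the process killed at $T_{\{0\}}$ and of its dual are
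\[
U_j(z,r)-\frac{G_r(z,0)}{G_r(0,0)}\,U_j(0,r)\qquad\text{and}\qquad\hat U_j(z',r)-\frac{G_r(0,z')}{G_r(0,0)}\,\hat U_j(0,r).
\]
The killed resolvent is $G_r(z,z')-G_r(z,0)G_r(0,z')/G_r(0,0)$. Differentiating it in $r$ shows that \eqref{fact} holds with these factors.
\end{remark}

\section{The closed system}\label{s:system}

We return to $(q,\eta)\ne(0,0)$. The key to Theorem \ref{th:system} is an integration by parts formula for $\mu$, in which $\nu$ plays the part of a logarithmic derivative. Write $f[t,s]=(f(t)-f(s))/(t-s)$, with $f[t,t]=f'(t)$. In the next two lemmas, a prime denotes the derivative in $t$.

\begin{lemma}\label{l:loop}
Let $f$ be analytic and bounded in the sector $|\arg z|<\pi/3$, and suppose that it decays exponentially there. Then
\[
\int f'(t)\,\mu(\dd t)=\iint f[t,s]\,\mu(\dd t)\,\nu(\dd s).
\]
\end{lemma}

\begin{proof}
For $f(t)=1/(\lambda+t)$, with $\lambda\notin(-\infty,0]$, the claim is the identity $(1/\kappa)'=-(1/\kappa)\int(\lambda+s)^{-1}\nu(\dd s)$. Cauchy's formula on the boundary of $\{|\arg(z+\varepsilon/2)|<\pi/4\}$ extends it to $f(\cdot+\varepsilon)$. By Cauchy's estimates, both integrands are then bounded by $C/t$, uniformly in $\varepsilon$ and $s$. Since $\int t^{-1}\mu(\dd t)<\infty$ and $\nu$ is finite, we may let $\varepsilon\downarrow0$.
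\end{proof}

\begin{lemma}\label{l:trace}
For every $\ell>0$,
\[
\ell\gamma=\int F_1P_1\,\dd\nu-\int\hat F_1\hat P_1\,\dd\hat\nu.
\]
\end{lemma}

\begin{proof}
Let $A=F_1$ and $B=-\hat F_1$, so that $A=1+\hat KB$ and $B=KA$. Put $\phi(t)=\e^{-\ell t}\hat\kappa(t)A(t)$ and $\psi(t)=\e^{-\ell t}\kappa(t)B(t)$. By \eqref{PF} and \eqref{stieltjes},
\begin{equation}\label{Pdiv}
P_1(s)=-\int\phi[t,s]\,\mu(\dd t),\qquad\hat P_1(s)=1+\int\psi[t,s]\,\hat\mu(\dd t).
\end{equation}
This holds first for non-real $s$ in the right half-plane, and then for $s>0$ by continuity.

We apply Lemma \ref{l:loop} to $\phi A$, and its hatted version to $\psi B$. Set
\[
I=\int K(A^2)\,\dd\hat\nu,\qquad J=\int\hat K(B^2)\,\dd\nu,\qquad C=-\iint\frac{A(t)B(s)}{(t+s)^2}\,\omega(\dd t)\hat\omega(\dd s).
\]
These are finite, since $\int t^{-1}\dd\omega$ and $\int t^{-1}\dd\hat\omega$ are. Note that $C=\int AA'\,\dd\omega=\int BB'\,\dd\hat\omega$. As $\hat\kappa'(t)/\hat\kappa(t)=\int(t+s)^{-1}\hat\nu(\dd s)$, the two left-hand sides are
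\[
\int(\phi A)'\dd\mu=-\ell\int A^2\dd\omega+I+2C,\qquad\int(\psi B)'\dd\hat\mu=-\ell\int B^2\dd\hat\omega+J+2C .
\]

For the right-hand sides, use $(\phi A)[t,s]=A(s)\phi[t,s]+\phi(t)A[t,s]$ and
\[
A[t,s]=-\int\frac{B(w)\,\hat\omega(\dd w)}{(w+t)(w+s)}.
\]
Since $\phi\,\dd\mu=A\,\dd\omega$ and $KA=B$, we get $\int\phi(t)A[t,s]\,\mu(\dd t)=-\hat K(B^2)(s)$. In the same way, $\hat KB=A-1$ gives $\int\psi(t)B[t,s]\,\hat\mu(\dd t)=B(s)-K(A^2)(s)$. With \eqref{Pdiv}, the two applications of Lemma \ref{l:loop} become
\begin{align*}
-\ell\int A^2\dd\omega+I+2C&=-\int AP_1\,\dd\nu-J,\\
-\ell\int B^2\dd\hat\omega+J+2C&=\int B\hat P_1\,\dd\hat\nu-I .
\end{align*}
Subtract the first line from the second. The lemma follows because
\[
\int A^2\dd\omega-\int B^2\dd\hat\omega=\int A(1+\hat KB)\,\dd\omega-\int B\,KA\,\dd\hat\omega=\int A\,\dd\omega=\gamma. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:system}]
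\emph{Existence.} For $s>0$ put
\begin{equation}\label{uv}
u=-\frac{F_2}{F_1},\qquad v=\frac{P_1}{P_2},\qquad\hat u=-\frac{\hat F_1}{\hat F_2},\qquad\hat v=\frac{\hat P_2}{\hat P_1}.
\end{equation}
These are positive by Lemmas \ref{l:F} and \ref{l:M}, and $u,\hat u\to0$ as $\ell\to\infty$. They satisfy \eqref{riccati} by \eqref{dirac} and Lemma \ref{l:P}. The determinant identities in that lemma read $F_1P_2(1+uv)=1$ and $\hat F_2\hat P_1(1+\hat u\hat v)=1$. Thus Lemma \ref{l:trace} is the first equation in \eqref{trace}, and the second is its hatted version.

The condition at infinity in \eqref{bc} holds because $F_1\to1$ uniformly. For the condition at zero, let $H_j(\ell)=\int_0^\ell M_j^\ell(x)\,\dd x$. By \eqref{Q}, $H_1(\ell)=Q_\uparrow(\text{height}+\text{depth}<\ell)$. By scaling, $\ell^{-a}H_1(\ell)$ is the value of $H_1(1)$ for the parameters $(\ell^\alpha q,\ell\eta)$. Dominated convergence and \eqref{M0} now give
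\[
H_1(\ell)\sim\frac{\Gamma(1+b)}{\Gamma(1+\alpha)}\,\ell^a,\qquad H_2(\ell)\sim\frac{\Gamma(1+a)}{\Gamma(1+\alpha)}\,\ell^b,\qquad\ell\to0 .
\]
Lemma \ref{l:P} at $z=0$ gives $H_1'=\gamma H_2$, and $\gamma$ is decreasing by \eqref{gamma}. So, for $c>1$,
\[
\gamma(c\ell)\int_\ell^{c\ell}H_2\le H_1(c\ell)-H_1(\ell)\le\gamma(\ell)\int_\ell^{c\ell}H_2 .
\]
Letting $\ell\to0$ and then $c\downarrow1$ shows that $\gamma\sim aH_1/(\ell H_2)$. This is the first relation in \eqref{bc}.

\smallskip
\emph{Comparison.} Consider two solutions of \eqref{riccati}, labelled $1$ and $2$, such that
\begin{equation}\label{order}
\gamma_1\le\gamma_2,\qquad\hat\gamma_1\ge\hat\gamma_2,
\end{equation}
and such that $\gamma_i\hat\gamma_i\sim ab/\ell^2$ as $\ell\to0$. We claim that
\begin{equation}\label{comp}
u_1\ge u_2,\qquad v_1\le v_2,\qquad\hat u_1\le\hat u_2,\qquad\hat v_1\ge\hat v_2 .
\end{equation}
Wherever $D=u_2-u_1$ is positive, \eqref{riccati} gives $D'\ge sD$. If $D$ were positive somewhere, it would be unbounded, which is excluded.

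Wherever $E=\log(v_1/v_2)$ is positive, the inequality between arithmetic and geometric means gives
\[
E'\le-\gamma_2\Big(\frac1{v_2}-\frac1{v_1}\Big)-\hat\gamma_2(v_1-v_2)\le-4\sqrt{\gamma_2\hat\gamma_2}\,\sinh(E/2).
\]
If $E(\ell_1)>0$, then $E>0$ on $(0,\ell_1]$, and there $(\log\tanh(E/4))'\le-2\sqrt{\gamma_2\hat\gamma_2}$. Since $\sqrt{\gamma_2\hat\gamma_2}$ is not integrable at $0$, $\log\tanh(E/4)$ would tend to $+\infty$ as $\ell\to0$. This is impossible. The last two inequalities in \eqref{comp} are the hatted versions of the first two.

\smallskip
\emph{Uniqueness.} For $c>0$, the system \eqref{riccati}--\eqref{trace} is invariant under
\[
(\gamma,\hat\gamma,u,v,\hat u,\hat v)\mapsto(c\gamma,\hat\gamma/c,u/c,cv,c\hat u,\hat v/c).
\]
Take two solutions satisfying \eqref{bc}, and let $c=\sup_\ell\max(\gamma_1/\gamma_2,\hat\gamma_2/\hat\gamma_1)$. Suppose that $c>1$. Both ratios tend to $1$ at $0$ and at $\infty$, so the supremum is attained at some $\ell_0$. Rescale the second solution by $c$. Then \eqref{order} holds, $\gamma_1<\gamma_2$ near $0$, and one of the inequalities in \eqref{order} is an equality at $\ell_0$.

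Now \eqref{comp} holds, and
\[
(v_2-v_1)'\ge\gamma_2-\gamma_1-\big(s+\hat\gamma_2(v_1+v_2)\big)(v_2-v_1).
\]
Hence $v_1<v_2$ for all $\ell$ and $s$. The function $v/(1+uv)$ is strictly increasing in $v$ and decreasing in $u$. The function $u/(1+uv)$ is strictly decreasing in $v$ and increasing in $u$. By \eqref{comp} and \eqref{trace}, we therefore have both $\gamma_1(\ell_0)<\gamma_2(\ell_0)$ and $\hat\gamma_1(\ell_0)>\hat\gamma_2(\ell_0)$. This is a contradiction, so $c\le1$.

Exchanging the two solutions gives $\gamma_1=\gamma_2$ and $\hat\gamma_1=\hat\gamma_2$. The remaining functions then agree by \eqref{comp}.
\end{proof}

\section{The case $q=0$ and the fifth Painlev\'e equation}\label{s:PV}

\begin{proof}[Proof of Theorem \ref{th:PV}]
Let $q=0$ and $\eta\ne0$, so that $\nu=a\delta_m$ and $\hat\nu=b\delta_{\hat m}$. In \eqref{uv}, evaluate $u,v$ at $s=m$ and $\hat u,\hat v$ at $s=\hat m$. Put
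\[
y=u\hat u,\qquad\varpi=\frac u{\hat u},\qquad\sigma=\frac{a\,uv}{1+uv},\qquad\hat\sigma=\frac{b\,\hat u\hat v}{1+\hat u\hat v}.
\]
By \eqref{riccati}, $\partial_\ell(uv)=(\gamma u-\hat\gamma v)(1+uv)$. With \eqref{trace}, this gives
\begin{equation}\label{sigma}
\ell\,\partial_\ell\sigma=\frac{ab\,(u\hat u-v\hat v)}{(1+uv)(1+\hat u\hat v)}=\ell\,\partial_\ell\hat\sigma .
\end{equation}
Now $\sigma=-aF_2(m)P_1(m)$, and $P_1(m)\le\hat\kappa(m)/\kappa(0)$ by \eqref{Mprob}. So $\sigma\to0$ as $\ell\to\infty$, and likewise $\hat\sigma\to0$. Hence $\sigma=\hat\sigma$, and \eqref{trace} becomes
\begin{equation}\label{gu}
\ell\gamma u=\sigma+y(b-\sigma),\qquad\ell\hat\gamma\hat u=\sigma+y(a-\sigma).
\end{equation}
By \eqref{riccati}, $\partial_\ell y=(m+\hat m)y-(1-y)(\gamma u+\hat\gamma\hat u)$. In the variable $t=(m+\hat m)\ell=2|\eta|\ell$, equations \eqref{sigma} and \eqref{gu} therefore give
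\begin{equation}\label{JM}
t\frac{\dd y}{\dd t}=ty-\alpha y(1-y)-2\sigma(1-y)^2,\qquad t\frac{\dd\sigma}{\dd t}=y(a-\sigma)(b-\sigma)-\frac{\sigma^2}y .
\end{equation}

To see that $y<1$, let $\Delta=\det[F(m),\hat F(\hat m)]=F_1(m)\hat F_2(\hat m)(1-y)$. By \eqref{dirac}, $\partial_\ell\Delta=-(m+\hat m)F_2(m)\hat F_1(\hat m)<0$. Since $\Delta\to1$ at infinity, $\Delta>1$, and so $0<y<1$.

The first equation in \eqref{JM} now gives the stated formula for $\sigma$. Substituting it in the second gives \eqref{PV}. Indeed, for the pair $(y,\sigma-a)$, \eqref{JM} is the Jimbo--Miwa system \cite{JM} with $(\theta_0,\theta_1,\theta_\infty)=(a,b,a-b)$.

Here $\hat\mu(\dd s)=\pi^{-1}\sin(\pi b)(s-\hat m)^{-b}\dd s$ on $(\hat m,\infty)$. As $\ell\to\infty$, \eqref{IE} and Watson's lemma give
\[
u\sim\hat K1(m)\sim\frac{(2|\eta|)^{a-1}\ell^{b-1}\e^{-\hat m\ell}}{\Gamma(b)},\qquad
\hat u\sim\frac{(2|\eta|)^{b-1}\ell^{a-1}\e^{-m\ell}}{\Gamma(a)} .
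\]
This proves \eqref{PVas}. It also fixes the constant of integration in
\[
\partial_\ell\log\varpi=m-\hat m+(\gamma u-\hat\gamma\hat u)\frac{1+y}y=m-\hat m+(b-a)\frac{1+y}\ell,
\]
which gives the stated formula for $\varpi$. The formulae for $\gamma$ and $\hat\gamma$ are now \eqref{gu}.

It remains to prove uniqueness. For large $t$, write a solution satisfying \eqref{PVas} as $y=\tanh^2(\psi/2)$ with $\psi>0$. Then \eqref{PV} becomes
\[
\psi''+\frac{\psi'}t=\frac{\sinh2\psi}8+\frac{1-\alpha}{2t}\sinh\psi+\frac{(a-b)^2}{2t^2}\,\frac{\sinh(\psi/2)}{\cosh^3(\psi/2)} .
\]
The difference $D$ of two such functions $\psi$ is $o(t^{\alpha/2-1}\e^{-t/2})$, and it solves a linear equation
\[
D''+\frac{D'}t=\Big(\frac14+\frac{1-\alpha}{2t}+O(t^{-2})\Big)D .
\]
By the Liouville--Green approximation, this equation has a basis of solutions asymptotic to $t^{-\alpha/2}\e^{t/2}$ and $t^{\alpha/2-1}\e^{-t/2}$. Hence $D=0$.
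\end{proof}

When $\rho=1/2$, the last term in the equation for $\psi$ vanishes. With $t/2$ as the variable, it is then the Painlev\'e III equation of \cite{MTW,Widom}.

\end{document}
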